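\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The asymptotic zero distribution of Lommel polynomials]{An elementary derivation of the asymptotic zero distribution of Lommel polynomials with a variable imaginary argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{33C45, 30C15, 30B70}
\keywords{Lommel polynomials, asymptotic zero distribution, continued fractions}

\begin{abstract}
Blaschke and \v{S}tampach found the asymptotic zero distribution of Lommel polynomials, regarded as polynomials in the order, when the argument is purely imaginary and proportional to the degree. We give a short, self-contained proof of their theorem. In place of uniform asymptotic expansions of Bessel functions or the complex WKB method, it uses one continued fraction with values in the right half-plane and two Riemann sums.
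\end{abstract}

\maketitle

\section{Introduction and main results}

The Lommel polynomials of order $\nu$ and argument $\zeta\neq0$ are generated from $R_{-1,\nu}=0$ and $R_{0,\nu}=1$ by
\begin{equation}\label{eq:lommel}
 R_{k+1,\nu}(\zeta)=\frac{2(\nu+k)}{\zeta}R_{k,\nu}(\zeta)-R_{k-1,\nu}(\zeta),\qquad k\geq0.
\end{equation}
For real $\zeta$, they are orthogonal polynomials in $\nu$ and have real zeros~\cite{maki}. For imaginary $\zeta$, the zeros may leave the real line. Blaschke and \v{S}tampach~\cite{bs} showed that the zeros of
\[
 Q_n(z)=Q_n^{(\alpha)}(z):=R_{n,(1-n-nz)/2}(\ii\alpha n),\qquad\alpha>0,
\]
are asymptotically distributed along a tree made of four arcs and at most one segment, and they computed the limiting density. The purpose of this paper is to prove their theorem by simpler means.

In~\cite{bs}, $Q_n$ is written as a sum of three products of modified Bessel functions. These are estimated by Olver's uniform expansions for large complex order~\cite{olver} and compared with the help of the maximum principle. Recently, Shapiro~\cite{shapiro} found the limiting eigenvalue distribution for a class of discrete Schr\"odinger operators with analytic complex potentials, in which the affine potentials correspond to Lommel polynomials. His more general theorem relies on the complex WKB method for difference equations and an analysis of turning points.

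The proof below needs no asymptotic expansion, contour integral, or turning point. After a rotation, the coefficients in~\eqref{eq:lommel} form an arithmetic progression on a horizontal line. We cut the recurrence at the coefficient nearest to the imaginary axis and reflect the left part. Both parts then have their coefficients in the right half-plane, so no cancellation occurs in either, and their growth is given by a Riemann sum. The exponential cancellation is confined to one matching constant at the cut. An exact identity turns this constant into a product, which is evaluated by a second Riemann sum.

Several ingredients are borrowed. The competition of three exponential terms is from~\cite{bs}. The use of normal families and Riemann sums for recurrences with varying coefficients follows Kuijlaars and Van Assche~\cite{kva}, who treated the self-adjoint case. The invariance of the right half-plane is the idea behind Van Vleck's theorem on continued fractions~\cite{wall}. Actions measured from the site of the cut, and the matching of solutions by a Wronskian, also appear in~\cite{shapiro}. Our contribution is to show that the soft argument of~\cite{kva} suffices on both sides of the cut and for the matching constant. We obtain only $n$th root asymptotics, which is all the theorem requires, and not the finer expansion in~\cite[Prop.~7]{bs}.

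Fix $\alpha>0$. With principal branches, put
\[
 \lambda(w):=\frac{w+\sqrt{w^2+4\alpha^2}}{2\alpha},\qquad
 g(w):=\frac w2\log\lambda(w)-\frac12\sqrt{w^2+4\alpha^2},
\]
for $\Re w>0$, and extend both functions to $\Re w\geq0$ by continuity. For $\Re z\leq1$, let
\[
 \Phi(z):=\frac{\ii\pi z}{4}-g(1-z)
 =\frac{\ii\pi z}{4}+\frac12\sqrt{(1-z)^2+4\alpha^2}-\frac{1-z}{2}\log\lambda(1-z).
\]
As a function of $\alpha>0$, the number
\[
 2\Phi(0)=\sqrt{1+4\alpha^2}+\log\frac{2\alpha}{1+\sqrt{1+4\alpha^2}}
\]
has derivative $\sqrt{1+4\alpha^2}/\alpha$ and increases from $-\infty$ to $\infty$. Its zero is denoted by $\alpha_0\approx0.33137$. Finally, let $\mu_n$ be the probability measure that gives mass $1/n$ to each zero of $Q_n$, counted with multiplicity.

\begin{thm}[Blaschke and \v{S}tampach]\label{thm:main}
The solutions of $\Re\Phi(z)=0$ in $[0,1]+\ii[0,2\alpha]$ form a simple arc $\gamma$, which runs from a unique point $\xi\in[0,1)\cup\ii[0,2\alpha)$ to $1+2\ii\alpha$. The measures $\mu_n$ converge weakly to a probability measure $\mu$ that is symmetric in both axes. The restriction of $\mu$ to the closed first quadrant is $\sigma_1+\sigma_2$, where $\sigma_1$ is the absolutely continuous measure on the oriented arc $\gamma$ given by
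\begin{equation}\label{eq:dens}
 \dd\sigma_1(z)=\left(\frac14+\frac{1}{2\pi\ii}\log\lambda(1-z)\right)\dd z,
\end{equation}
and $\sigma_2$ is as follows.
\begin{enumerate}[{\upshape i)}]
 \item For $\alpha<\alpha_0$, we have $\xi\in(0,1)$, and $\sigma_2$ has support $[0,\xi]$ and density $1/2$.
 \item For $\alpha>\alpha_0$, we have $\xi\in\ii(0,2\alpha)$, and $\sigma_2$ has support $\ii[0,\Im\xi]$ and density $\pi^{-1}\log|\lambda(1+\ii y)|$ at the point $\ii y$.
 \item For $\alpha=\alpha_0$, we have $\xi=0$ and $\sigma_2=0$.
\end{enumerate}
\end{thm}

\begin{rem*}
In the statement of~\cite[Thm.~1]{bs}, the factor $1/2$ in front of the square root in $\Phi$ is missing. This is a misprint: the proof given there yields the equation above, and the factor is needed for $\xi=0$ to hold at $\alpha=\alpha_0$.
\end{rem*}

Section~\ref{sec:prelim} contains a standard convergence criterion and the exact formulas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:jacobi} interprets the argument in terms of Jacobi matrices.

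\section{Preliminaries}\label{sec:prelim}

\subsection{The method}\label{sec:method}

We recover $\mu$ from its logarithmic potential, in the usual way~\cite{st}. It is enough to know the potential on an open set that carries all the mass.

\begin{lem}\label{lem:method}
Let $P_n$ be polynomials of degree $n$ with zeros in a fixed disk and leading coefficients of modulus $c^n$, where $c>0$. Suppose that $n^{-1}\log|P_n|$ converges almost everywhere in an open set $S$ to a continuous function $U$, and that the distribution $\mu:=\Delta U/(2\pi)$ is a probability measure on $S$. Then the normalized root-counting measures of $P_n$ converge weakly to $\mu$ on $\C$.
\end{lem}

\begin{proof}
Up to the constant $\log c$, the function $n^{-1}\log|P_n|$ is an average of functions $\log|z-a|$ with bounded $a$. The sequence is therefore bounded in $L^2_{\rm loc}$, and by Vitali's convergence theorem it tends to $U$ in $L^1_{\rm loc}(S)$. Taking Laplacians, we see that every weak limit point of the root-counting measures agrees with $\mu$ on $S$. Since $\mu(S)=1$, it has no mass elsewhere.
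\end{proof}

The Laplacian will be computed by the following rule. Suppose that $U$ is continuous, that finitely many smooth arcs divide $S$ into regions, and that in each region $U$ coincides with a function harmonic in all of $S$. Green's formula, applied in each region, shows that $\Delta U$ is an absolutely continuous measure on the arcs. Its density with respect to arc length is the \emph{jump of the normal derivative}, that is, the sum of the derivatives of $U$ in the two normal directions pointing away from the arc.

\subsection{Preliminary formulas for Lommel polynomials and a continued fraction}\label{sec:formulas}

Let $t>0$ be a parameter, and write $(a)_j=a(a+1)\cdots(a+j-1)$. The series
\[
 F(\nu):=\sum_{j=0}^\infty\frac{t^{2j}}{j!\,(\nu+1)_j}
\]
is analytic for $\Re\nu>-1$, and $F(\nu+k)\to1$ as $k\to\infty$. Comparing coefficients gives
\begin{equation}\label{eq:contig}
 F(\nu)=F(\nu+1)+\frac{t^2}{(\nu+1)(\nu+2)}F(\nu+2).
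\end{equation}
The next lemma is classical. Since $F(\nu)=\Gamma(\nu+1)t^{-\nu}I_\nu(2t)$, its two identities are the continued fraction and the Wronskian formula for Bessel functions~\cite{watson}. We prove it directly.

\begin{lem}\label{lem:cf}
The function $F$ has no zeros in $\Re\nu>-1$. For $\Re\nu>0$, the ratio $r(\nu):=\nu F(\nu-1)/(tF(\nu))$ satisfies
\begin{equation}\label{eq:cf}
 r(\nu)=\frac\nu t+\frac1{r(\nu+1)},\qquad \Re r(\nu)\geq\frac{\Re\nu}{t}.
\end{equation}
For $|\Re\nu|<1$, we have
\begin{equation}\label{eq:delta}
 \delta(\nu):=\frac\nu t+\frac1{r(1+\nu)}-\frac1{r(1-\nu)}=\frac{\nu}{tF(\nu)F(-\nu)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Re\nu>-1$ and $a_k:=t^kF(\nu+k)/(\nu+1)_k$. These numbers tend to $0$ and are nonzero for large $k$. By~\eqref{eq:contig}, $a_{k-1}-a_{k+1}=(\nu+k)a_k/t$ for $k\geq1$. Multiply by $\overline{a_k}$, take real parts, and sum. The left-hand side telescopes, so
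\[
 \Re(a_0\overline{a_1})=\sum_{k=1}^\infty\frac{\Re\nu+k}{t}\,|a_k|^2>0.
\]
Hence $F(\nu)=a_0\neq0$, and $r(\nu+1)=a_0/a_1$ has real part at least $(\Re\nu+1)/t$. The equation in~\eqref{eq:cf} is a restatement of~\eqref{eq:contig}.

Now regard $F_\pm:=F(\pm\nu)$ as functions of $\tau=t^2$. Termwise differentiation gives $F_\pm'=F(1\pm\nu)/(1\pm\nu)$. Thus $1/r(1\pm\nu)=tF_\pm'/F_\pm$, and~\eqref{eq:contig} becomes $\tau F_\pm''=F_\pm-(1\pm\nu)F_\pm'$. By this equation,
\[
 t\,\delta(\nu)F_+F_-=\nu F_+F_-+\tau\,(F_+'F_--F_+F_-')
\]
has zero derivative in $\tau$. Its value at $\tau=0$ is $\nu$.
\end{proof}

For $|\Re\nu|<1$, consider the two-sided recurrence
\begin{equation}\label{eq:rec}
 u_{k+1}=\frac{\nu+k}{t}\,u_k+u_{k-1},\qquad k\in\Z.
\end{equation}
Let $p_k=p_k(\nu)$ and $q_k=q_k(\nu)$ be its solutions with $p_0=1$, $p_1=-1/r(\nu+1)$ and $q_0=0$, $q_1=1$. By induction, \eqref{eq:cf} and~\eqref{eq:rec} give
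\begin{equation}\label{eq:pq}
 p_k=\frac{(-1)^k}{r(\nu+1)\cdots r(\nu+k)}\quad(k\geq0),\qquad
 q_{k+1}p_k-p_{k+1}q_k=(-1)^k\quad(k\in\Z).
\end{equation}
The following formula results from cutting~\eqref{eq:rec} at $k=0$. It takes the place of~\cite[Lem.~2]{bs}, with the polynomials $q_k$ instead of the Bessel functions $K_{\nu+k}$.

\begin{lem}\label{lem:cut}
Let $|\Re\nu|<1$, $l,m\in\N$, and $n=l+m-1$. Then
\begin{equation}\label{eq:cut}
 (-1)^l\ii^nR_{n,\nu+1-l}(2\ii t)=q_m(\nu)p_l(-\nu)-p_m(\nu)q_l(-\nu)-\delta(\nu)q_m(\nu)q_l(-\nu).
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:lommel}, the sequence $u_k:=\ii^{k+l-1}R_{k+l-1,\nu+1-l}(2\ii t)$ satisfies~\eqref{eq:rec} for $k>-l$, with $u_{-l}=0$ and $u_{1-l}=1$. Therefore
\[
 (-1)^lu_k=q_k(\nu)p_{-l}(\nu)-p_k(\nu)q_{-l}(\nu),
\]
because by~\eqref{eq:pq} the two sides agree at $k=-l$ and $k=1-l$. The reflection $k\mapsto-k$ takes solutions of~\eqref{eq:rec} with parameter $\nu$ to solutions with parameter $-\nu$. Moreover, $q_{-1}(\nu)=1$ and $p_{-1}(\nu)=p_1(\nu)-\nu/t=p_1(-\nu)-\delta(\nu)$. Comparing initial values, we get
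\[
 q_{-l}(\nu)=q_l(-\nu),\qquad p_{-l}(\nu)=p_l(-\nu)-\delta(\nu)q_l(-\nu).
\]
Substitute these and take $k=m$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

From now on $t=\alpha n/2$, so the functions of Section~\ref{sec:formulas} depend on $n$. We write $z=x+\ii y$ and work in the strip $S:=\{z\in\C\mid |x|<1\}$.

\subsection{A rough localization of roots}\label{sec:local}

In the recurrence~\eqref{eq:lommel} that produces $Q_n(z)$, the coefficient of $R_k$ is $\ii(z-(2k+1-n)/n)/\alpha$, for $0\leq k<n$. So $Q_n$ has degree $n$ and a leading coefficient of modulus $\alpha^{-n}$. If $|z|\geq1+2\alpha$, then $|R_{k+1}|\geq2|R_k|-|R_{k-1}|$, so $|R_k|$ increases with $k$ and $Q_n(z)\neq0$. All zeros therefore lie in the disk $|z|<1+2\alpha$.

\subsection{Asymptotic behavior of $Q_n$}

For $\Re w>0$, the number $\lambda=\lambda(w)$ has positive real part and solves $\lambda-1/\lambda=w/\alpha$. The other solution, $-1/\lambda$, has negative real part. Taking real parts in this equation, and differentiating $g$, we find
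\begin{equation}\label{eq:lambda}
 |\lambda(w)|>1,\qquad|\arg\lambda(w)|<\frac\pi2,\qquad g'(w)=\frac12\log\lambda(w).
\end{equation}
Note also that $\lambda$ and $g$ commute with complex conjugation. All the estimates we need are in the next lemma.

\begin{lem}\label{lem:growth}
Let $\nu\in\C$ and $m\in\N$ depend on $n$ in such a way that $|\Re\nu|\leq1/2$ and $2(\nu+m)/n\to L+\ii\eta$, where $L>0$ and $\eta$ is real. Then
\begin{gather}
 \lim_{n\to\infty}\frac1n\log|q_m(\nu)|=-\lim_{n\to\infty}\frac1n\log|p_m(\nu)|=\Re g(L+\ii\eta)-\Re g(\ii\eta),\label{eq:growpq}\\
 \lim_{n\to\infty}\frac1n\log|F(\nu)|=-\Re g(\ii\eta)-\frac\pi4|\eta|.\label{eq:growF}
\end{gather}
\end{lem}

\begin{proof}
\emph{The ratio.} Put $\rho_n(w):=r(nw/2)$ for $\Re w>0$. By~\eqref{eq:cf}, we have $\rho_n(w)=w/\alpha+1/\rho_n(w+2/n)$ and
\begin{equation}\label{eq:bounds}
 \Re\rho_n(w)\geq\frac{\Re w}{\alpha},\qquad\left|\rho_n(w)-\frac w\alpha\right|\leq\frac{\alpha}{\Re w}.
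\end{equation}
By Montel's theorem, the $\rho_n$ form a normal family. Every limit $\rho$ satisfies $\rho=w/\alpha+1/\rho$ and $\Re\rho>0$. Hence $\rho_n\to\lambda$ locally uniformly.

\emph{Two Riemann sums.} For $s>0$, let $w_n=w_n(s):=2(\nu+\lceil ns/2\rceil)/n$. The product in~\eqref{eq:pq} and the telescoping product $F(\nu)=\prod_{k\geq1}t\,r(\nu+k)/(\nu+k)$ give
\[
 -\frac1n\log|p_m|=\frac12\int_0^{2m/n}\log|\rho_n(w_n)|\,\dd s,\qquad
 \frac1n\log|F(\nu)|=\frac12\int_0^\infty\log\left|\frac{\alpha\rho_n(w_n)}{w_n}\right|\dd s.
\]
Here $w_n(s)\to s+\ii\eta$ uniformly, and $\Re w_n(s)\geq s/2$. By~\eqref{eq:bounds}, on any bounded interval both $|w_n|$ and $|\rho_n(w_n)|$ lie between $s/C$ and $C/s$, with $C$ independent of $n$. Also $|\alpha\rho_n(w_n)/w_n-1|\leq4\alpha^2/s^2$, which controls the tail. By dominated convergence, the two expressions tend to
\[
 \frac12\int_0^L\log|\lambda(s+\ii\eta)|\,\dd s\qquad\text{and}\qquad
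 \frac12\int_0^\infty\log\left|\frac{\alpha\lambda(s+\ii\eta)}{s+\ii\eta}\right|\dd s.
\]
The first is $\Re g(L+\ii\eta)-\Re g(\ii\eta)$ by~\eqref{eq:lambda}. For the second, use the primitive
\[
 \Re\left[g(w)-\frac w2\log\frac w\alpha+\frac w2\right],\qquad w=s+\ii\eta.
\]
It is $O(1/s)$ as $s\to\infty$ and tends to $\Re g(\ii\eta)+\pi|\eta|/4$ as $s\to0$. This proves~\eqref{eq:growF}.

\emph{The solution $q$.} Induction in~\eqref{eq:rec} shows that $q_k\neq0$ and $\Re(q_{k+1}/q_k)\geq(\Re\nu+k)/t>0$ for $k\geq1$. For large $n$, the ratio $q_{m-1}/q_m$ is therefore bounded and has positive real part. By~\eqref{eq:pq},
\[
 \frac{(-1)^m}{p_mq_m}=r(\nu+m)+\frac{q_{m-1}}{q_m},
\]
and $r(\nu+m)$ tends to $\lambda(L+\ii\eta)$, which has positive real part. So $|p_mq_m|$ stays between two positive constants, and~\eqref{eq:growpq} follows.
\end{proof}

Put $g_\pm(z):=\Re g(1\pm z)$. These functions are harmonic in $S$, even in $y$, and interchanged by $x\mapsto-x$. By~\eqref{eq:lambda}, $g_+$ is strictly increasing and $g_-$ is strictly decreasing in $x$.

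\begin{prop}\label{prop:U}
For almost every $z\in S$,
\[
 \lim_{n\to\infty}\frac1n\log|Q_n(z)|=U(z),\qquad\text{where}\quad
 U:=\max\left\{|g_+-g_-|,\ g_++g_-+\frac\pi2|y|\right\}.
\]
\end{prop}

\begin{proof}
Let $z\in S$ with $y\neq0$. Choose an integer $l$ nearest to $(n+1+nx)/2$, and put $m:=n+1-l$ and $\nu:=l-(n+1+nz)/2$. Then
\[
 |\Re\nu|\leq\frac12,\qquad\frac{2(\nu+m)}n\to1-z,\qquad\frac{2(-\nu+l)}n\to1+z,\qquad\frac{|\nu|}{t}\to\frac{|y|}\alpha>0.
\]
For large $n$, Lemma~\ref{lem:cut} applies, and the left-hand side of~\eqref{eq:cut} has modulus $|Q_n(z)|$. Insert~\eqref{eq:delta}, and apply Lemma~\ref{lem:growth} to $(\nu,m)$ and to $(-\nu,l)$. The contributions $\Re g(\ii y)=\Re g(-\ii y)$ cancel, and the limits of $n^{-1}\log|\cdot|$ for the three terms on the right of~\eqref{eq:cut} are
\[
 g_--g_+,\qquad g_+-g_-,\qquad g_++g_-+\frac\pi2|y|.
\]
The difference of any two of these is strictly monotone in $x$. They are thus distinct except at three or fewer points of each horizontal line. Wherever they are distinct, the term with the largest exponent dominates the sum.
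\end{proof}

The function $U$ is even in both $x$ and $y$. Let $\varphi:=\Re\Phi=-g_--\pi y/4$. Since $g_+\geq g_-$ for $x\geq0$, we have
\begin{equation}\label{eq:U}
 U=g_++g_-+\frac\pi2y+2\max\{\varphi,0\}\qquad\text{for }0\leq x<1,\ y\geq0.
\end{equation}

\subsection{The asymptotic zero distribution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The arc.} By~\eqref{eq:lambda}, the derivative
\begin{equation}\label{eq:dPhi}
 \Phi'(z)=\varphi_x-\ii\varphi_y=\frac{\ii\pi}4+\frac12\log\lambda(1-z)
\end{equation}
lies in the open first quadrant when $x<1$. In other words, $\varphi_x>0$ and $\varphi_y<0$. The second inequality also holds for $x=1$ and $|y|<2\alpha$, where $\lambda(1-z)$ is still analytic and has positive real part. From $\lambda(0)=1$ and $\lambda(-2\ii\alpha)=-\ii$ we obtain
\begin{equation}\label{eq:values}
 \Phi(1)=\alpha+\frac{\ii\pi}4,\qquad\Phi(1+2\ii\alpha)=\frac{\ii\pi}4.
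\end{equation}
In particular, $\varphi<0$ for $x<1$ and $y\geq2\alpha$.

Along the broken line from $2\ii\alpha$ to $0$ to $1$, the function $\varphi$ increases strictly from a negative to a positive value. So it has exactly one zero $\xi$ there. Since $\varphi(0)$ has the sign of $\alpha-\alpha_0$, this zero is located as stated in i)--iii).

For $0\leq x<\Re\xi$, we have $\varphi(x+\ii y)<0$ for all $y\geq0$. For $\Re\xi\leq x\leq1$, we have $\varphi(x)\geq0\geq\varphi(x+2\ii\alpha)$, so $\varphi(x+\ii y)$ vanishes for exactly one $y=y(x)\in[0,2\alpha]$. The function $y(x)$ is continuous because its graph is compact. For $x<1$, it is smooth with $y'=-\varphi_x/\varphi_y>0$, by the implicit function theorem. Its graph is the arc $\gamma$ from $\xi$ to $1+2\ii\alpha$.

\emph{The densities.} We compute $\mu:=\Delta U/(2\pi)$ in $S$ by the rule of Section~\ref{sec:method}, cutting $S$ along the axes, $\gamma$, and the three reflections of $\gamma$. The measure $\mu$ inherits the symmetries of $U$, so we may use~\eqref{eq:U}. The sum $g_++g_-$ is harmonic and even in $x$ and $y$, and contributes no jumps.

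Across $\gamma$, the jump is $2|\nabla\varphi|=2|\Phi'|$. Along $\gamma$, the differential $\Phi'\dd z$ is purely imaginary. Its imaginary part is positive, because $\Phi'$ and $\dd z$ both point into the open first quadrant. Hence the part of $\mu$ on $\gamma$ is
\[
 \dd\sigma_1=\frac1\pi|\Phi'(z)|\,|\dd z|=\frac1{\pi\ii}\Phi'(z)\,\dd z,
\]
which is~\eqref{eq:dens}.

Across $(0,1)$, the jump is $2\partial_yU$, taken from above. It equals $\pi$ where $\varphi<0$. Where $\varphi>0$, it equals $\pi+4\varphi_y$, which is $0$ by~\eqref{eq:dPhi}. Across the positive imaginary axis, the jump is $2\partial_xU$, taken from the right. It equals $0$ where $\varphi<0$, and $4\varphi_x=2\log|\lambda(1+\ii y)|>0$ where $\varphi>0$. Thus the part $\sigma_2$ of $\mu$ on these two half-axes is carried by the segment from $0$ to $\xi$, and is given by i)--iii).

\emph{The total mass.} On that segment, \eqref{eq:dPhi} gives $\dd\sigma_2=(2/\pi)\,\dd\Im\Phi$ in both the real and the imaginary case. Since $\Phi(0)$ is real, \eqref{eq:values} yields
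\[
 \sigma_1(\C)=\frac14-\frac1\pi\Im\Phi(\xi),\qquad\sigma_2(\C)=\frac2\pi\Im\Phi(\xi).
\]
The measure $\mu$ consists of four copies of $\sigma_1$ and two copies of $\sigma_2$, so its mass is $1$. By Section~\ref{sec:local} and Proposition~\ref{prop:U}, Lemma~\ref{lem:method} applies to $Q_n$ and shows that $\mu_n\to\mu$ weakly on $\C$.
\end{proof}

\section{Relation to complex sampling Jacobi matrices}\label{sec:jacobi}

As noted in~\cite{bs}, $(\ii\alpha)^nQ_n(z)=\det(J_n-z)$, where $J_n$ is the tridiagonal matrix with diagonal entries $(2k-1-n)/n$, $1\leq k\leq n$, and off-diagonal entries $\ii\alpha$. Theorem~\ref{thm:main} therefore gives the limiting eigenvalue distribution of $J_n$.

In this language, we cut the matrix at the diagonal entry nearest to $\Re z$ and continue each half to a semi-infinite matrix. The ratios $1/r(1\pm\nu)$ are, up to constant factors, the Weyl functions of the two halves, and $\delta(\nu)$ measures their mismatch. The half-plane bounds depend only on the signs of the real parts of the coefficients on either side of the cut. The identity~\eqref{eq:delta}, however, uses the fact that the diagonal is an arithmetic progression, so our argument does not give the more general results of~\cite{shapiro}.

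\end{document}
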